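\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\begin{document}
\parindent 0pc
\parskip 6pt

\title[Serrin's problem for singular nonlinearities]{Serrin's overdetermined problem for singular nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Serrin's problem for $-\Delta u=u^{-\gamma}$ and for more general singular equations, whose solutions have infinite normal derivative. We prove that a constant renormalized Neumann datum characterizes the ball if and only if $\gamma<3$. For $\gamma>3$ it still does so among mean convex domains.
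\end{abstract}

\maketitle

\section{Introduction}

This paper deals with overdetermined boundary conditions for semilinear elliptic equations whose right hand side blows up at zero. The underlying Dirichlet problem is
\begin{equation}\label{problem}
\begin{cases}
-\Delta u=f(u)&\text{in }\Omega,\\
u>0&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where $\Omega\subset\R^n$, $n\ge2$, is a bounded domain (open and connected) and $u\in C^2(\Omega)\cap C(\overline\Omega)$. When $f$, $u$ and $\Omega$ are regular, Serrin's theorem \cite{Se} says that $|\nabla u|$ can be constant on $\partial\Omega$ only if $\Omega$ is a ball. We ask what remains of this theorem for the following nonlinearities.

\begin{defn}
A function $f:(0,+\infty)\to\R$ is \emph{admissible} if it is locally Lipschitz continuous and nonnegative on some interval $(0,s_0]$. We denote by $F$ a primitive of $f$, so that $F(0^+)\in[-\infty,+\infty)$ exists.
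\end{defn}

The model case is
\begin{equation}\label{model}
-\Delta u=u^{-\gamma}\quad\text{in }\Omega,\qquad u>0\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega .
\end{equation}
In a smooth domain it has a unique solution \cite{CRT}. For $\gamma>1$ the gradient of this solution blows up at every boundary point, and for $\gamma\ge3$ the solution does not belong to $H^1(\Omega)$, see \cite{LM}. Serrin's condition therefore has no meaning as it stands. We shall impose a condition on
\[
P:=\tfrac12|\nabla u|^2+F(u),
\]
in which the two leading singularities cancel.

\begin{rem}
If $F(0^+)$ is finite, to say that $P$ is constant on $\partial\Omega$ is to say that $|\nabla u|$ is constant there. For \eqref{model} with $1<\gamma<3$, the vanishing of $P$ is the free boundary condition of the Alt--Phillips problem with negative powers, see \cite{DS} and \eqref{expu} below.
\end{rem}

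Our first result is the following.

\begin{thm}\label{main}
Let $\Omega$ be a bounded domain, let $f$ be admissible and let $u$ solve \eqref{problem}. Suppose that, for some real number $c>F(0^+)$,
\begin{equation}\label{over}
\tfrac12|\nabla u(x)|^2+F(u(x))\longrightarrow c\qquad\text{as }\operatorname{dist}(x,\partial\Omega)\to0 .
\end{equation}
Then $\Omega$ is a ball and $u$ is radially symmetric and decreasing.
\end{thm}

\begin{rem}
Nothing is assumed on the regularity of $\partial\Omega$, on the energy of $u$, or on the growth of $f$ at zero. If $f$ is not integrable at zero, every $c\in\R$ is allowed.
\end{rem}

The closest earlier result is due to Brock \cite{Br2}. It covers arbitrary bounded domains, but requires that $f$ be bounded and that $|\nabla u|$ have a finite limit at the boundary. We use his continuous Steiner symmetrization and his choice of test functions. The new point is an estimate that stays uniform while the gradient diverges. Free boundary problems with singular absorption and bounded gradient are treated in \cite{EJS,ES}, and solutions with an interior pole in \cite{ESS}. In \cite{PV} the blow-up of the gradient is itself the overdetermined condition, whereas for \eqref{model} it occurs in every smooth domain. For singular nonlinearities in a domain already known to be symmetric we refer to \cite{CMS}. To our knowledge, Serrin's problem for \eqref{model} had not been settled for any $\gamma>1$.

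For \eqref{model} we can give a sharp answer. Let $\Omega$ be smooth, let $\gamma>1$, and set
\[
F(s)=-\frac{s^{1-\gamma}}{\gamma-1},\qquad \alpha=\frac2{\gamma+1},\qquad a=[\alpha(1-\alpha)]^{-\frac1{\gamma+1}} .
\]
Let $\nu$ be the outer normal and let $H$ be the sum of the principal curvatures of $\partial\Omega$, positive on balls. We show in Proposition \ref{exp} that the limit
\begin{equation}\label{datum}
\cN(y):=\lim_{t\to0^+}\big[P(y-t\nu(y))-H(y)\Lambda(t)\big],\qquad
\Lambda(t):=\begin{cases}\dfrac{a^2\alpha^2}{2\alpha-1}\,t^{2\alpha-1}&\text{if }\gamma\ne3,\\[2mm] \frac12\log t&\text{if }\gamma=3,\end{cases}
\end{equation}
exists for every $y\in\partial\Omega$. We call $\cN$ the \emph{Neumann datum} of $\Omega$. For $\gamma<3$ it is the trace of $P$, and for $\gamma\ge3$ it is the finite part of $P$. If $\gamma\neq3$ and $d$ is the distance from $\partial\Omega$, then
\begin{equation}\label{expu}
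u=a\,d^\alpha+\frac{a\alpha H}{2(2\alpha-1)}\,d^{\alpha+1}+\frac{\cN}{a\alpha(3-2\alpha)}\,d^{2-\alpha}+o(d^{2-\alpha}).
\end{equation}
Thus $\cN$ is the first coefficient in the expansion of $u$ that is not given by the local geometry, just like the normal derivative in the regular case. The appearance of $H$ in such expansions is known \cite{BCP}, and the analogous global coefficient for Liouville's equation is studied in \cite{SW}.

\begin{thm}\label{main2}
Let $n\ge2$.
\begin{itemize}
\item[(i)] For every $\gamma\ge3$ there is an annulus whose Neumann datum is constant, with the same value on both boundary spheres.
\item[(ii)] Let $\gamma>3$ and let $\Omega$ be a smooth bounded domain with $H\ge0$. If $\cN$ is constant, then $\Omega$ is a ball.
\end{itemize}
\end{thm}

It follows that the threshold for Serrin's theorem coincides with the threshold for finite energy.

\begin{cor}\label{cor}
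Let $n\ge2$ and $\gamma>1$. Balls are the only smooth bounded domains with constant Neumann datum if and only if $\gamma<3$.
\end{cor}

Item (i) also shows that the curvature assumption in item (ii) cannot be dropped. The proof of (ii) combines a gradient estimate with a Pohozaev identity, as Weinberger did for the torsion problem \cite{W}. The idea of comparing the gradient with that of a family of radial solutions comes from \cite{ABM,EM}. We do not decide whether (ii) holds for $\gamma=3$, nor whether non-radial domains with constant datum exist for $\gamma\ge3$.

Section \ref{prel} collects the tools, and Sections \ref{sec3} and \ref{sec4} contain the proofs.

\section{Notations and preliminary results}\label{prel}

We write $d(x)=\operatorname{dist}(x,\partial\Omega)$ and extend $u$ by zero outside $\Omega$. The letter $C$ stands for positive constants that may change from line to line.

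Let $v\ge0$ be a Lipschitz function supported in $B_R=B_R(0)$. Given a direction, we denote by $v^t$, $t\ge0$, the continuous Steiner symmetrization of $v$ in that direction. We need only the following properties. They are proved in \cite{Br1}; see Remark 3 and Lemmas 1 and 2 in \cite{Br2}.
\begin{itemize}
\item[(S1)] The functions $v$ and $v^t$ are equimeasurable, and $\psi(v^t)=(\psi(v))^t$ for every continuous nondecreasing $\psi$ with $\psi(0)=0$.
\item[(S2)] If $v$ is $L$-Lipschitz, then $v^t$ is $L$-Lipschitz and supported in $B_R$. Moreover $|v^t-v|\le LRt$ and
\[
E_t(v):=\int_{\R^n}|\nabla v|^2dx-\int_{\R^n}|\nabla v^t|^2dx\ge0 .
\]
\item[(S3)] If $v$ is of class $C^1$ in $\{v>0\}$ and $E_t(v)=o(t)$ as $t\to0$ for every direction, then $\{v>0\}$ is a union of at most countably many pairwise disjoint open balls.
\end{itemize}

In the rest of this section $\Omega$ is smooth, $\gamma>1$ and $u$ solves \eqref{model}. We work in a collar $\{0<d\le\delta\}$ where $d$ is smooth, and we extend $H$ and $\cN$ to be constant along normals. Then $\Delta d=-H+O(d)$. We set
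\[
u_d=\nabla d\cdot\nabla u,\quad X_i=\partial_i-(\partial_id)\,\nabla d\cdot\nabla,\quad \nabla_Tu=(X_iu)_i,\quad \Delta_Tu=\sum_iX_iX_iu,
\]
so that $X_id=0$ and $\Delta u=u_{dd}+u_d\,\Delta d+\Delta_Tu$. We fix $\beta$ with
\[
\max\{0,1-2\alpha\}<\beta<\min\{1,2-2\alpha\},\qquad\text{and put}\quad\sigma:=2\alpha-1+\beta>0 .
\]

\begin{lem}\label{barrier}
Suppose that $d^2V\to(1-\alpha)(2-\alpha)$ as $d\to0$. Let $z$ be a $C^2$ function in the collar such that $-\Delta z+Vz=O(d^{\alpha+\beta-2})$ and $z=O(d^\theta)$ for some $\theta>\alpha-1$. Then $z=O(d^{\alpha+\beta})$.
\end{lem}

\begin{proof}
For $\alpha-1<j<2-\alpha$ we have $(-\Delta+V)d^j=(c_j+o(1))d^{j-2}$, where $c_j=(1-\alpha)(2-\alpha)-j(j-1)>0$. We use this for $j=\alpha+\beta$ and for a fixed $j\in(\alpha-1,\min\{\theta,0\})$. Take a thin collar, in which $V>0$, and then $A$ large. For every $\eta>0$ the functions $Ad^{\alpha+\beta}+\eta d^j\pm z$ are supersolutions of $-\Delta+V$. They are positive on the inner boundary of the collar and tend to $+\infty$ at $\partial\Omega$. Hence they are nonnegative, and we let $\eta\to0$.
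\end{proof}

The next proof uses the usual scheme of barriers followed by tangential differentiation, as in \cite{M}.

\begin{prop}\label{exp}
As $d\to0$ we have, uniformly,
\begin{equation}\label{est}
\begin{aligned}
u&=ad^\alpha(1+O(d^\beta)),&\qquad u_d&=a\alpha d^{\alpha-1}(1+O(d^\beta)),\\
\nabla_Tu&=O(d^{\alpha+\beta}),&\qquad \Delta_Tu&=O(d^{\alpha+\beta-1}).
\end{aligned}
\end{equation}
The limit \eqref{datum} exists and is continuous on $\partial\Omega$, and
\begin{equation}\label{expP}
P=H\Lambda(d)+\cN+O(d^\sigma).
\end{equation}
If $\gamma\ne3$, then \eqref{expu} holds.
\end{prop}

\begin{proof}
\emph{Step 1: the leading term.} The function $u_0=ad^\alpha$ satisfies
\[
-\Delta u_0=u_0^{-\gamma}-a\alpha d^{\alpha-1}\Delta d .
\]
Fix $\alpha'\in(\alpha,1)$. For $A\ge1$ let $\tau=Ad^{\alpha'-\alpha}$ and $z_\pm=u_0(1\pm\tau)$. Then
\[
-\Delta z_\pm=u_0^{-\gamma}\Big[1\pm\frac{\alpha'(1-\alpha')}{\alpha(1-\alpha)}\,\tau+O\big(d(1+\tau)\big)\Big].
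\]
So, in a collar that does not depend on $A$, we have $-\Delta z_+\ge u_0^{-\gamma}\ge z_+^{-\gamma}$, and $-\Delta z_-\le u_0^{-\gamma}\le z_-^{-\gamma}$ wherever $z_->0$. For $A$ large, $z_-\le u\le z_+$ on the boundary of this collar. Since $s^{-\gamma}$ is strictly decreasing, neither $u-z_+$ nor $z_--u$ can have a positive interior maximum. Hence $u/u_0\to1$. The interior gradient estimate in the balls $B_{d(x)/2}(x)$ then gives $|\nabla u|\le Cd^{\alpha-1}$.

\emph{Step 2: proof of \eqref{est}.} The function $z=u-u_0$ solves
\[
-\Delta z+Vz=a\alpha d^{\alpha-1}\Delta d,\qquad V=\gamma\int_0^1(u_0+sz)^{-\gamma-1}ds .
\]
Here $d^2V\to\gamma\alpha(1-\alpha)=(2-\alpha)(1-\alpha)$ and $|\nabla V|\le Cd^{-3}$. Lemma \ref{barrier} and the Schauder estimates in $B_{d(x)/2}(x)$ give $|\nabla^jz|\le Cd^{\alpha+\beta-j}$ for $j=0,1,2$. This proves the first line of \eqref{est}, and also $X_iu=X_iz=O(d^{\alpha+\beta-1})$. Next,
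\[
-\Delta X_iu+\gamma u^{-\gamma-1}X_iu=-[\Delta,X_i]z-[\Delta,X_i]u_0 .
\]
The commutator is a second order operator with smooth coefficients, and $[\Delta,X_i]u_0=-a\alpha d^{\alpha-1}X_i\Delta d$. The right hand side is therefore $O(d^{\alpha+\beta-2})$. Lemma \ref{barrier} gives $X_iu=O(d^{\alpha+\beta})$, and the interior gradient estimate gives $\nabla X_iu=O(d^{\alpha+\beta-1})$.

\emph{Step 3: conclusion.} Let $p=\frac12u_d^2+F(u)$. Along the normals,
\[
\partial_dp=u_d(u_{dd}+u^{-\gamma})=-u_d^2\,\Delta d-u_d\,\Delta_Tu=a^2\alpha^2Hd^{2\alpha-2}+O(d^{\sigma-1}).
\]
Since $\Lambda'(t)=a^2\alpha^2t^{2\alpha-2}$, the function $p-H\Lambda(d)$ converges uniformly, with error $O(d^\sigma)$. As $P-p=\frac12|\nabla_Tu|^2=O(d^{2\alpha+2\beta})$, we obtain \eqref{expP} and the continuity of $\cN$.

Finally let $\gamma\neq3$ and write $u=aw^\alpha$. Then $-2F(u)=a^2\alpha^2w^{2\alpha-2}$, so
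\[
w_d=\Big(1+\frac{2p\,w^{2-2\alpha}}{a^2\alpha^2}\Big)^{1/2}=1+\frac{H}{2\alpha-1}\,d+\frac{\cN}{a^2\alpha^2}\,d^{2-2\alpha}+o(d^{2-2\alpha}).
\]
Integration gives \eqref{expu}.
\end{proof}

For $\gamma>3$ we introduce the constants
\[
\lambda=\frac{2(n-1)}{3-\gamma}<0,\qquad \mu=2\lambda-n+2<0,\qquad q=\frac{\gamma-3}2>0 .
\]
By \eqref{est}, we can rewrite \eqref{expP} in the two forms
\begin{equation}\label{twoforms}
P=\frac{\lambda}{n-1}\,H\,uu_d+\cN+o(1),\qquad P=-bHu^{-q}+\cN+o(1),
\end{equation}
where $b>0$ depends only on $\gamma$.

\begin{lem}\label{poho}
Let $\gamma>3$ and $Y=(x\cdot\nabla u+\lambda u)\nabla u-\big(\frac12|\nabla u|^2-F(u)\big)x$. Then $\dv Y=\mu P$, and
\begin{equation}\label{pohoz}
\mu\int_\Omega P\,dx=\int_{\partial\Omega}\cN\,x\cdot\nu\,d\mathcal H^{n-1}.
\end{equation}
\end{lem}

\begin{proof}
Since $u^{1-\gamma}=-(\gamma-1)F(u)$, a direct computation gives
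\[
\dv Y=\Big(\lambda+1-\frac n2\Big)|\nabla u|^2+\big(n+\lambda(\gamma-1)\big)F(u)=\mu P .
\]
The function $P=O(d^{2\alpha-1})$ is integrable. On $\{d=\eps\}$, with $\nu=-\nabla d$, we find from \eqref{est} and \eqref{twoforms} that
\begin{align*}
Y\cdot\nu&=(P-|\nabla_Tu|^2)\,x\cdot\nu-\lambda uu_d-u_d\,x\cdot\nabla_Tu\\
&=\cN\,x\cdot\nu+\lambda a^2\alpha\,\eps^{2\alpha-1}\Big(\frac{H}{n-1}\,x\cdot\nu-1\Big)+o(1).
\end{align*}
By Minkowski's formula the last bracket has zero integral over $\partial\Omega$. Its integral over $\{d=\eps\}$ is thus $O(\eps)$. We apply the divergence theorem in $\{d>\eps\}$ and let $\eps\to0$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec3}

For small $s>0$ we set
\[
h(s)=\sqrt{2(c-F(s))},\qquad \omega(s)=2\sup_{\{0<u\le s\}}|P-c| .
\]
By \eqref{over}, $\omega(s)\to0$ as $s\to0$. We fix $s_0<\max u$ so small that $f\ge0$ on $(0,s_0]$, $F(s_0)<c$ and $\omega_0:=\omega(s_0)\le h(s_0)^2/2$. Then $h$ is positive and nonincreasing on $(0,s_0]$, and
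\begin{equation}\label{grad}
\big||\nabla u|^2-h(u)^2\big|\le\omega(u)\le\tfrac12h(u)^2\qquad\text{in }\{0<u\le s_0\}.
\end{equation}
In particular $\Sigma_s=\{u=s\}$ is a compact $C^2$ hypersurface for $0<s\le s_0$. Two lemmas are needed.

\begin{lem}\label{area}
The area of $\Sigma_s$ is bounded independently of $s\in(0,s_0]$.
\end{lem}

\begin{proof}
Let $J(s)=\int_{\Sigma_s}|\nabla u|\,d\mathcal H^{n-1}=\int_{\{u>s\}}f(u)\,dx$. On $\Sigma_s$ we have $|\nabla u|^2\ge h(s)^2-\omega_0$. The coarea formula therefore gives
\[
-J'(s)=f(s)\int_{\Sigma_s}\frac{d\mathcal H^{n-1}}{|\nabla u|}\le\frac{f(s)J(s)}{h(s)^2-\omega_0}.
\]
Since $(h^2)'=-2f$, the function $J/\sqrt{h^2-\omega_0}$ is nondecreasing. It is an upper bound for $\mathcal H^{n-1}(\Sigma_s)$, and the claim follows.
\end{proof}

\begin{lem}\label{drop}
There is a constant $C$ such that, for every direction and every $\eps\in(0,s_0/2)$,
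\[
\limsup_{t\to0}\frac{E_t\big((u-\eps)^+\big)}t\le C\,\omega(2\eps).
\]
\end{lem}

\begin{proof}
In this proof $C$ does not depend on $\eps$, while the terms $O(\cdot)$ may. We take $t$ small, depending on $\eps$. Let $\overline\Omega\subset B_R$, and choose $\eps'\in(0,\eps)$ with $h(\eps')\le2h(\eps)$. By \eqref{grad}, and since $h(\eps)\ge h(s_0)>0$, the function $w=(u-\eps')^+$ has Lipschitz constant $L\le Ch(\eps)$. Set
\[
v=(u-\eps)^+,\qquad D=\{v>0\},\qquad D_t=\{v^t>0\}.
\]
By (S1) we have $v^t=(w^t-\eps+\eps')^+$ and $|D_t|=|D|$. By (S2), $|w^t-w|\le LRt$. Hence
\[
(D\setminus D_t)\cup(D_t\setminus D)\subset S_t:=\{|u-\eps|\le LRt\}\Subset\Omega .
\]
On $S_t$ we have $|\nabla u|\ge h(\eps)/2$. The coarea formula and Lemma \ref{area} then give
\begin{equation}\label{strip}
|S_t|\le\frac{CLt}{h(\eps)}\le Ct .
\end{equation}

The function $v^t-v$ is Lipschitz and has compact support in $\Omega$, so
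\begin{equation}\label{test}
\int_\Omega\nabla u\cdot\nabla v^t\,dx-\int_D|\nabla u|^2dx=\int_\Omega f(u)(v^t-v)\,dx .
\end{equation}
On the support of $v^t-v$ we have $f(u)=f(\eps+v)+O(t)$ and $v^t-v=O(t)$. Therefore
\[
f(u)(v^t-v)=F(\eps+v^t)-F(\eps+v)+O(t^2),
\]
and by equimeasurability the right hand side of \eqref{test} is $O(t^2)$. On the left we use $2\nabla u\cdot\nabla v^t\le|\nabla v^t|^2+|\nabla u|^2\chi_{D_t}$. Recalling that $|D_t|=|D|$, we obtain
\[
E_t(v)\le\int_{D_t}|\nabla u|^2dx-\int_D|\nabla u|^2dx+O(t^2)\le\int_{S_t}\big||\nabla u|^2-h(\eps)^2\big|\,dx+O(t^2).
\]
By \eqref{grad} the last integrand is at most $\omega(2\eps)+O(t)$. We conclude by \eqref{strip}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: the low superlevel sets are unions of balls.} Fix $s\in(0,s_0)$ and let $0<\eps<s/2$. We split
\[
(u-\eps)^+=\min\{(u-\eps)^+,s-\eps\}+(u-s)^+ .
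\]
By (S1), $E_t$ is additive with respect to this splitting, and by (S2) both contributions are nonnegative. Hence
\[
0\le E_t\big((u-s)^+\big)\le E_t\big((u-\eps)^+\big).
\]
We apply Lemma \ref{drop} and let $\eps\to0$. This gives $E_t((u-s)^+)=o(t)$ for every direction. By (S3), every connected component of $\{u>s\}$ is an open ball.

\emph{Step 2: conclusion.} Let $x_0$ be a maximum point of $u$, and let $B^s$ be the component of $\{u>s\}$ that contains it. The balls $B^s$ increase as $s\downarrow0$. They exhaust $\Omega$, because $u$ has a positive minimum on every path in $\Omega$. So $\Omega$ is a ball. In $\overline{B^s}$ the function $u-s$ is a $C^2$ solution of an equation with Lipschitz nonlinearity. It is positive inside and zero on the boundary. By \cite{GNN} it is radial and strictly decreasing about the centre of $B^s$, which must be $x_0$. We let $s\to0$.
\end{proof}

\section{Proof of Theorem \ref{main2} and Corollary \ref{cor}}\label{sec4}

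From now on $f(s)=s^{-\gamma}$. By uniqueness, the solution of \eqref{model} in a ball or in an annulus is radial. For a radial solution,
\begin{equation}\label{Prad}
P'=-\frac{n-1}r\,(u')^2 .
\end{equation}
In an annulus we denote by $\cN_+$ and $\cN_-$ the values of $\cN$ on the outer and on the inner sphere.

\begin{proof}[Proof of Theorem \ref{main2}, item (i)]
Let first $\gamma=3$. If $u$ solves \eqref{model} in $\Omega$, then $t^{1/2}u(x/t)$ solves it in $t\Omega$. By \eqref{datum}, the Neumann datum of $t\Omega$ at $ty$ is
\[
t^{-1}\big(\cN(y)-\tfrac12H(y)\log t\big).
\]
In an annulus $H$ takes different values on the two spheres. So every annulus has exactly one dilate for which $\cN_+=\cN_-$.

Let now $\gamma>3$. We argue in four steps.

\emph{Step 1: a family of annuli.} For $\rho>0$ let $u$ solve
\[
(r^{n-1}u')'=-r^{n-1}u^{-\gamma},\qquad u(\rho)=1,\qquad u'(\rho)=0,
\]
on its maximal interval of positivity $(R_-,R_+)$. The function $r^{n-1}u'$ is strictly decreasing. Thus $u$ increases on $(R_-,\rho)$ and decreases on $(\rho,R_+)$. Since $r^{1-n}$ is not integrable at zero, $R_->0$. For $r>\rho$ we have $-u'\ge(r-\rho)/n$, so $R_+<\infty$. By maximality $u\to0$ at $R_\pm$, and $u$ solves \eqref{model} in $\{R_-<|x|<R_+\}$. By \eqref{Prad} we have $P<0$ on $(\rho,R_+)$, that is, $|u'|<\sqrt{-2F(u)}$. Hence
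\begin{equation}\label{width}
R_+-\rho\ge\delta_0:=\int_0^1\frac{ds}{\sqrt{-2F(s)}}>0 .
\end{equation}
For $s\in(0,1)$ let $r_-(s)<\rho<r_+(s)$ be the two points where $u=s$. They depend continuously on $\rho$. Moreover $u$ is a concave function of $\tau(r)=\int_1^r\xi^{1-n}d\xi$, so
\[
|\tau(R_\pm)-\tau(r_\pm(s))|\le2s\,|\tau(r_\pm(\tfrac12))-\tau(\rho)|\qquad\text{for }s\le\tfrac12 .
\]
Thus $\tau(R_\pm)$ is a locally uniform limit of continuous functions of $\rho$, and $R_\pm$ are continuous in $\rho$.

\emph{Step 2: a formula for $\cN_\pm$.} Let $Z=P+\lambda uu'/r$. By \eqref{twoforms} and \eqref{est}, $Z\to\cN_\pm$ as $r\to R_\pm$. The field of Lemma \ref{poho} is $Y=Zx$, so $rZ'+nZ=\mu P$. With $k=n-\mu>2$ and $\kappa=\lambda\mu>0$, this reads
\begin{equation}\label{Z}
(r^kZ)'=-\kappa\,r^{k-2}uu' .
\end{equation}
Since $Z(\rho)=F(1)<0$, integration gives
\begin{equation}\label{Npm}
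R_\pm^k\,\cN_\pm=\rho^kF(1)+\kappa\int_0^1r_\pm(s)^{k-2}s\,ds .
\end{equation}
By dominated convergence, $\cN_\pm$ are continuous in $\rho$.

\emph{Step 3: $\cN_+>\cN_-$ for large $\rho$.} When $F(1)+\kappa/(2\rho^2)<0$, formulas \eqref{Npm} and \eqref{width} give
\begin{align*}
\cN_-&\le\Big(\frac\rho{R_-}\Big)^k\Big(F(1)+\frac\kappa{2\rho^2}\Big)\le F(1)+\frac\kappa{2\rho^2},\\
\cN_+&\ge F(1)\Big(1+\frac{\delta_0}\rho\Big)^{-k}=F(1)+\frac{k\delta_0|F(1)|}\rho+O(\rho^{-2}).
\end{align*}

\emph{Step 4: $\cN_+<\cN_-$ for small $\rho$.} By \eqref{Npm} and \eqref{width}, $\cN_+\le\kappa/(2\delta_0^2)$ for every $\rho$. So it is enough to show that $\cN_-\to+\infty$ as $\rho\to0$. Let $\rho<1$ and $\ell=\log(1/R_-)$, so that $\ell\to+\infty$. For $R_-<r<\rho$,
\[
1-u(r)\le r^{n-1}u'(r)\int_r^\rho\xi^{1-n}d\xi\le\ell\,r\,u'(r).
\]
Hence $ru'\ge1/(2\ell)$ as long as $u\le1/2$. Let $\eta=1/(8|\lambda|)$, and for $\ell\ge2\eta$ let $r_0=r_-(\eta/\ell)$. Integrating the last inequality over $(R_-,r_0)$ we get $r_0\le e^{2\eta}R_-$. Therefore, at $r_0$,
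\[
u'\ge\frac{e^{\ell-2\eta}}{2\ell},\qquad |\lambda|\,\frac{uu'}{r_0}=\frac{|\lambda|\eta}{\ell}\,\frac{(u')^2}{r_0u'}\le\frac{(u')^2}4 .
\]
It follows that
\[
Z(r_0)\ge\frac{(u'(r_0))^2}4+F(\eta/\ell)\ge\frac{e^{2\ell-4\eta}}{16\ell^2}-C\ell^{\gamma-1}\longrightarrow+\infty .
\]
By \eqref{Z}, $r^kZ$ is decreasing on $(R_-,\rho)$. So $\cN_-\ge(r_0/R_-)^kZ(r_0)\to+\infty$.

By continuity there is a value of $\rho$ for which $\cN_+=\cN_-$.
\end{proof}

We turn to item (ii), so $\gamma>3$. For $m>0$ let $U_m$ be the solution of \eqref{model} in a ball $B_{R_m}$, normalized by $U_m(0)=m$. By scaling,
\[
U_m(r)=m\,U_1(m^{-1/\alpha}r),\qquad R_m=m^{1/\alpha}R_1 .
\]
Let $\cN_m$ be the Neumann datum of $B_{R_m}$. Since $U_m'<0$ on $(0,R_m)$, we can define $\Pi_m$ on $(0,m]$ by
\[
\Pi_m(U_m)=\tfrac12(U_m')^2+F(U_m).
\]
On $(0,m)$ the function $\Pi_m$ is smooth and $\Pi_m>F$.

\begin{lem}\label{mp}
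Let $v>0$ solve $-\Delta v=f(v)$ in $\Omega$ and attain its maximum in $\Omega$. Let $\Pi$ be either a constant larger than $F(\max v)$, or the function $\Pi_m$ with $m>\max v$. Set $z=\frac12|\nabla v|^2+F(v)-\Pi(v)$. Then, wherever $\nabla v\ne0$,
\begin{equation}\label{ineq}
\Delta z\ge2\Big(\frac n{n-1}\Pi'(v)-f(v)\Big)\frac{\nabla v\cdot\nabla z}{|\nabla v|^2}-2\Pi''(v)\,z .
\end{equation}
Moreover, if $z\le0$ in $\Omega$, then $z<0$ in $\Omega$.
\end{lem}

\begin{proof}
Every solution satisfies $\Delta\big(\frac12|\nabla v|^2+F(v)\big)=|D^2v|^2-f(v)^2$. By \eqref{Prad} we have $\Pi_m'(U_m)=-(n-1)U_m'/r$, and so $U_m''=\Pi_m'-f$. The identity above, written for $U_m$, becomes
\begin{equation}\label{ode}
(\Pi'-f)^2+\frac{(\Pi')^2}{n-1}-f^2=2\Pi''\,(\Pi-F)-\Pi'f
\end{equation}
with $\Pi=\Pi_m$. Constants satisfy \eqref{ode} as well.

Let $e=\nabla v/|\nabla v|$ and $\xi=\nabla v\cdot\nabla z/|\nabla v|^2$. Differentiating $z$ along $e$ we find $D^2v(e,e)=\Pi'-f+\xi$. The trace of $D^2v$ on $e^\perp$ is then $-\Pi'-\xi$, and
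\[
|D^2v|^2\ge(\Pi'-f+\xi)^2+\frac{(\Pi'+\xi)^2}{n-1}.
\]
On the other hand, $\Delta(\Pi(v))=2\Pi''\,(\Pi-F+z)-\Pi'f$. We subtract, use \eqref{ode} and drop the terms in $\xi^2$. This gives \eqref{ineq}.

Assume now that $z\le0$. Since $\Pi>F$ on the range of $v$, we have $\nabla v\ne0$ on $\{z=0\}$. By \eqref{ineq} and the strong maximum principle, this relatively closed set is also open. It does not contain the maximum points of $v$, so it is empty.
\end{proof}

\begin{lem}\label{mean}
Let $u$ solve \eqref{model}, let $m>\max u$, and suppose that $P\le\Pi_m(u)$ in $\Omega$. Then
\[
\frac1{|\Omega|}\int_\Omega\Pi_m(u)\,dx\le\frac{n\,\cN_m}\mu .
\]
\end{lem}

\begin{proof}
Write $U=U_m$ and $R=R_m$, and set
\[
\Psi(r)=\Pi_m(U(r))-\frac{n\,\cN_m}\mu,\qquad\Phi(r)=\int_0^r\Psi(t)\,t^{n-1}dt .
\]
By \eqref{Prad}, $\Psi$ is decreasing. By \eqref{pohoz} in $B_R$, $\Phi(R)=0$. Hence $\Phi\ge0$ and $n\Phi(r)/r^n\ge\Psi(r)$. Since $f(U(r))$ is increasing in $r$, we also have
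\[
r^{n-1}|U'(r)|=\int_0^rf(U(t))\,t^{n-1}dt\le f(U(r))\,\frac{r^n}n .
\]
Define $g$ on $(0,m)$ by $g(U(r))=\Phi(r)/(r^{n-1}|U'(r)|)$. Differentiating, and then using the inequalities above, we get
\[
g'(U)\,(U')^2=g(U)f(U)-\Psi\ge\frac{n\Phi}{r^n}-\Psi\ge0 .
\]
Given $x\in\Omega$, let $r$ be such that $U(r)=u(x)$. The assumption means that $|\nabla u(x)|\le|U'(r)|$. Therefore
\[
-\dv\big(g(u)\nabla u\big)=g(u)f(u)-g'(u)|\nabla u|^2\ge\Psi(r)=\Pi_m(u)-\frac{n\,\cN_m}\mu .
\]
Moreover $|g(u)\nabla u|\le\Phi(r)/r^{n-1}$, which tends to zero as $x\to\partial\Omega$. The function $\Pi_m(u)=O(d^{2\alpha-1})$ is integrable. We integrate over $\{d>\eps\}$ and let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}, item (ii)]
Let $M=\max u$. Since $\cN$ is constant, \eqref{pohoz} reads
\begin{equation}\label{meanP}
\frac1{|\Omega|}\int_\Omega P\,dx=\frac{n\,\cN}\mu .
\end{equation}

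\emph{Step 1: $P\le F(M)<0$ in $\Omega$ and $H>0$ on $\partial\Omega$.} The first claim is the maximum principle of Payne and Philippin \cite{PP}, applied to an approximation of $u$. Let $u_\eps\in C^\infty(\overline\Omega)$ solve $-\Delta u_\eps=u_\eps^{-\gamma}$ with boundary value $\eps$, and let $P_\eps=\frac12|\nabla u_\eps|^2+F(u_\eps)$. By comparison $u\le u_\eps\le u+\eps$, so $u_\eps\to u$ in $C^1_{loc}(\Omega)$.

Suppose that $\max P_\eps>F(\max u_\eps)$. We apply Lemma \ref{mp} with $\Pi\equiv\max P_\eps$. The maximum of $P_\eps$ is then attained only on $\partial\Omega$, at points where $\nabla u_\eps\neq0$. At such a point \eqref{ineq} and Hopf's lemma give $\partial_\nu P_\eps>0$. But the equation gives $\partial_\nu P_\eps=-H|\nabla u_\eps|^2\le0$ on $\partial\Omega$. So $P_\eps\le F(\max u_\eps)$, and in the limit $P\le F(M)$.

Now \eqref{meanP} and $\mu<0$ give $\cN>0$. If $H(y)=0$, then by \eqref{expP} the function $P$ would tend to $\cN>0$ along the normal at $y$. This is impossible, so $H>0$.

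\emph{Step 2: the choice of a comparison solution.} Set $Q=-u^qP$ and $Q_m(s)=-s^q\Pi_m(s)$. By \eqref{twoforms} and Step 1, $Q$ extends to a positive continuous function on $\overline\Omega$, equal to $bH$ on $\partial\Omega$. In the same way $Q_m$ is continuous on $[0,m]$, with $Q_m(0)=b(n-1)/R_m$. By scaling,
\[
Q_m(s)=m^{-1/\alpha}Q_1(s/m).
\]
Hence the set of those $m\ge M$ for which $Q\ge Q_m(u)$ on $\overline\Omega$ is closed and contains all large numbers. From now on $m$ denotes its minimum. In particular $P\le\Pi_m(u)$ in $\Omega$.

\emph{Step 3: $m=M$.} Suppose that $m>M$. By minimality, $Q=Q_m(u)$ at some point $y\in\overline\Omega$. By Lemma \ref{mp}, $P<\Pi_m(u)$ in $\Omega$. So $y\in\partial\Omega$ and $H(y)=(n-1)/R_m$. We write the second formula in \eqref{twoforms} both for $u$ and for $U_m$. Along the normal at $y$ the divergent terms cancel, and $P-\Pi_m(u)\to\cN-\cN_m$. Thus $\cN\le\cN_m$. On the other hand, \eqref{meanP} and Lemma \ref{mean} give
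\[
\frac{n\,\cN}\mu=\frac1{|\Omega|}\int_\Omega P\,dx<\frac1{|\Omega|}\int_\Omega\Pi_m(u)\,dx\le\frac{n\,\cN_m}\mu .
\]
Since $\mu<0$, this means $\cN>\cN_m$, a contradiction.

\emph{Step 4: conclusion.} The function $\varrho=U_M^{-1}\circ u$ is continuous in $\overline\Omega$ and equal to $R_M$ on $\partial\Omega$. Where $\varrho>0$, the inequality $P\le\Pi_M(u)$ says that $|\nabla\varrho|\le1$. Let $x_0$ be a maximum point of $u$, so that $\varrho(x_0)=0$. Then $\varrho(x)\le|x-x_0|$ whenever $|x-x_0|\le d(x_0)$. It follows that $d(x_0)\ge R_M$ and that
\[
u(x)\ge U_M(|x-x_0|)\qquad\text{in }B_{R_M}(x_0),
\]
with equality at $x_0$. Both sides solve the same equation, so they coincide by the strong maximum principle. Hence $u=0$ on $\partial B_{R_M}(x_0)$. Since $\Omega$ is connected, $\Omega=B_{R_M}(x_0)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Balls have constant Neumann datum by symmetry. If $1<\gamma<3$, then $\Lambda(t)\to0$ as $t\to0$, and by \eqref{expP} the function $P$ tends to $\cN$ uniformly at the boundary. When $\cN$ is constant, Theorem \ref{main} applies, because $F(0^+)=-\infty$. So $\Omega$ is a ball. If $\gamma\ge3$, item (i) of Theorem \ref{main2} provides a domain with constant datum that is not a ball.
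\end{proof}

\begin{thebibliography}{99}

\bibitem{ABM} {\sc V. Agostiniani, S. Borghini, L. Mazzieri}.
On the Serrin problem for ring-shaped domains.
{\em J. Eur. Math. Soc.}, 27, 2025.

\bibitem{BCP} {\sc S. Berhanu, F. Cuccu, G. Porru}.
On the boundary behaviour, including second order effects, of solutions to singular elliptic problems.
{\em Acta Math. Sin. (Engl. Ser.)}, 23, 2007, pp. 479--486.

\bibitem{Br1} {\sc F. Brock}.
Continuous rearrangement and symmetry of solutions of elliptic problems.
{\em Proc. Indian Acad. Sci. Math. Sci.}, 110, 2000, pp. 157--204.

\bibitem{Br2} {\sc F. Brock}.
Symmetry for a general class of overdetermined elliptic problems.
{\em NoDEA Nonlinear Differential Equations Appl.}, 23, 2016; arXiv:1512.05126.

\bibitem{CMS} {\sc A. Canino, L. Montoro, B. Sciunzi}.
The moving plane method for singular semilinear elliptic problems.
{\em Nonlinear Anal.}, 156, 2017; arXiv:1607.08395.

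\bibitem{CRT} {\sc M.G. Crandall, P.H. Rabinowitz, L. Tartar}.
On a Dirichlet problem with a singular nonlinearity.
{\em Comm. Partial Differential Equations}, 2, 1977, pp. 193--222.

\bibitem{DS} {\sc D. De Silva, O. Savin}.
The Alt--Phillips functional for negative powers.
arXiv:2203.07123.

\bibitem{EJS} {\sc L. El Hajj, S. Jeon, H. Shahgholian}.
Symmetry for a fully nonlinear free boundary problem with highly singular term.
arXiv:2207.01157.

\bibitem{ES} {\sc L. El Hajj, H. Shahgholian}.
Radial symmetry for an elliptic PDE with a free boundary.
{\em Proc. Amer. Math. Soc. Ser. B}, 8, 2021, pp. 311--319.

\bibitem{EM} {\sc J.M. Espinar, D.A. Mar\'in}.
An overdetermined eigenvalue problem and the critical catenoid conjecture.
Preprint, 2023.

\bibitem{ESS} {\sc F. Esposito, B. Sciunzi, N. Soave}.
Notes on overdetermined singular problems.
arXiv:2308.03371.

\bibitem{GNN} {\sc B. Gidas, W.M. Ni, L. Nirenberg}.
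Symmetry and related properties via the maximum principle.
{\em Comm. Math. Phys.}, 68, 1979, pp. 209--243.

\bibitem{LM} {\sc A.C. Lazer, P.J. McKenna}.
On a singular nonlinear elliptic boundary-value problem.
{\em Proc. Amer. Math. Soc.}, 111, 1991, pp. 721--730.

\bibitem{M} {\sc R. Mazzeo}.
Regularity for the singular Yamabe problem.
{\em Indiana Univ. Math. J.}, 40, 1991, pp. 1277--1299.

\bibitem{PP} {\sc L.E. Payne, G.A. Philippin}.
Some maximum principles for nonlinear elliptic equations in divergence form with applications to capillary surfaces and to surfaces of constant mean curvature.
{\em Nonlinear Anal.}, 3, 1979, pp. 193--211.

\bibitem{PV} {\sc J. Pozuelo, S. Verzellesi}.
Serrin problems with vertical boundary behavior.
arXiv:2607.18952.

\bibitem{Se} {\sc J. Serrin}.
A symmetry problem in potential theory.
{\em Arch. Rational Mech. Anal.}, 43, 1971, pp. 304--318.

\bibitem{SW} {\sc W. Shen, Y. Wang}.
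The rigidity and gap theorem for Liouville's equation.
{\em J. Funct. Anal.}, 281, 2021; arXiv:1803.04090.

\bibitem{W} {\sc H.F. Weinberger}.
Remark on the preceding paper of Serrin.
{\em Arch. Rational Mech. Anal.}, 43, 1971, pp. 319--320.

\end{thebibliography}
\end{document}
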